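# Eliminating Coherent Leakage and Phase Errors in a Superconducting Qubit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pulse shaping reduces the leakage and phase errors of transmon gates, but existing schemes leave a residual from higher orders or higher levels. We prove that both errors can be exactly zero at a finite gate time. The proof treats the full cosine Hamiltonian with one drive line, without truncation or the rotating wave approximation. For almost all device parameters, a sufficiently smooth pulse with error below a threshold can be completed to a leakage-free gate in an arbitrarily short extra time. Every single qubit gate then has an exact implementation at every duration beyond a finite value, and these gates asymptotically attain the leakage bound set by heating. The results are analytical, and we do not evaluate the thresholds numerically.

---

A transmon [1] stores a qubit in the lowest two of infinitely many levels. Driving it populates the other levels, which is especially harmful to error correction [2], and also shifts the qubit phase. Chen *et al.* [3] suppressed both effects at once by combining DRAG pulse shaping [4] with a constant detuning. With 10 ns pulses they measured an error of $8.7\times10^{-4}$ and a leakage of $1.2\times10^{-5}$ per Clifford. Later work added spectral shaping [5], a cancellation tone [6], and removal of two-photon transitions [7,8]. Experiments now reach leakage below $2\times10^{-5}$ in 6.8 ns [7], and gate errors of $1.24\times10^{-5}$ with longer pulses [9].

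None of these constructions is exact. Recursive DRAG leaves a three-photon term [8], and Magnus corrections are carried to a finite order on finitely many levels [10]. Adiabatic estimates [11] send the error to zero only as the gate time diverges. An exact blockade is known for the Kerr oscillator, but it needs a separate two-photon drive and the rotating wave approximation, and it becomes approximate with a linear drive alone [12].

General control theory does not close this gap. For infinitely many levels it gives approximate control [13], or exact control of finitely many amplitudes [14]. The closest exact result is due to Morancey and Nersesyan [15], building on Ref. [16]. They realize exact gates for a particle in a box, assuming that the dipole matrix elements to level $j$ are at least $c/j^3$. In a transmon these elements decay faster than every power of $j$, so that hypothesis fails. Recent exact results on a circle [17,18] concern other control operators or nonlinear equations. To our knowledge, it has been open whether a transmon gate of finite duration and amplitude must have some coherent error.

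In this Letter we show that it need not. We construct a sequence of corrections that removes leakage to all levels in a finite time, and then show that three calibration parameters remove the remaining error inside the qubit subspace. Finally, we bound the leakage caused by heating. Full proofs are in the Supplementary Information.

Our model is the capacitively driven transmon,

$$H(t)=4E_C(\hat n-n_g)^2-E_J\cos\hat\varphi+V(t)\,\hat n. \tag{1}$$

We set $\hbar=4E_C=1$, $q=E_J/8E_C$ and $R=e^{i\hat\varphi}$, so that the undriven Hamiltonian is $H_0=(\hat n-n_g)^2-q(R+R^\dagger)$. Its eigenstates $|j\rangle$ are taken real in the charge basis. Their energies $E_j$ are measured from the ground state, so $E_1$ is the qubit frequency. The results hold for almost every $n_g$ and, given $n_g$, for almost every $q>0$. Constants may depend on both.

We write $V=\dot\theta$, where the pulse $\theta(t)$ is real and vanishes outside a finite interval. The frame change $e^{i\theta\hat n}$ is trivial before and after the pulse, and it turns the drive into the bounded perturbation

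$$W(t)=-q\,(wR+\bar wR^\dagger)=\theta B+O(\theta^2),\qquad w=e^{i\theta}-1. \tag{2}$$

Here $B=-iq(R-R^\dagger)=i[\hat n,H_0]$ has no diagonal matrix elements.

Let $U[\theta]$ be the propagator in the interaction picture of $H_0$, and let $J$ embed the qubit as the span of $|0\rangle$ and $|1\rangle$. The error relative to a gate $G\in U(2)$ is the operator norm

$$\epsilon=\|U[\theta]J-JG\|. \tag{3}$$

It includes leakage, amplitude and phase errors. We measure the size of a pulse through its spectrum $\hat\theta(\omega)=\int\theta(t)e^{i\omega t}dt$, using

$$\|\theta\|_\sigma=\int\frac{d\omega}{2\pi}\,|\hat\theta(\omega)|\,e^{\sigma|\omega|^{2/3}}. \tag{4}$$

A numerical subscript on a norm always gives the value of $\sigma$. A finite $\|\theta\|_1$ makes the drive infinitely differentiable, with $|V(t)|\le\|\theta\|_1$.

**Result 1 (threshold for exact removal of leakage).** *For every $\tau>0$ and $K>0$ there are constants $\epsilon_0>0$ and $C$ with the following property. Let $\theta$ be a pulse on $[0,T]$, for any $T$, with $(T+1)\|\theta\|_6\le K$ and error $\epsilon\le\epsilon_0$. Then there is a pulse $\theta_c$ on $[T,T+\tau]$ with $\|\theta_c\|_1\le C\sqrt\epsilon$ such that*

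$$U[\theta+\theta_c]\,J=JZG, \tag{5}$$

*where $Z$ is a diagonal unitary with $\|Z-1\|\le C\sqrt\epsilon$.*

The leakage to every level is then zero. The factor $Z$ can be absorbed in a virtual $Z$ gate [19].

The correction is built in rounds. Let $\Psi=UJG^{-1}$ describe the two qubit basis states at the start of a round. We apply a short pulse whose spectrum at the transition frequencies is

$$\hat\theta(E_j-E_l)=\frac{\Psi_{jl}}{iB_{jl}\Psi_{ll}},\qquad l\in\{0,1\},\quad j>l. \tag{6}$$

This cancels all unwanted amplitudes to first order. The next round cancels the new errors in a shorter window, and the window lengths sum to less than $\tau$. Iterating a linear control on shrinking windows is an idea from the control of parabolic equations [20]. Giving up a little smoothness in each round follows the Newton schemes of Kolmogorov and Moser [21].

The difficulty is that Eq. (6) divides by rapidly vanishing matrix elements, with no dissipation to damp the high levels. Two estimates overcome it. First, the matrix elements are at least $c\,e^{-E_j^{3/5}}$. Second, a pulse can populate level $j$ only by supplying the energy $E_j$. For pulses bounded in the norm (4), this limits the amplitude to $Ce^{-\sigma E_j^{2/3}}$, including all multiphoton processes. The errors therefore decay faster with $j$ than the couplings used to remove them. After $k$ rounds the unwanted amplitudes are at most $(C\sqrt\epsilon)^{2^k}$.

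We next show that ordinary pulses reach the threshold, and that the factor $Z$ can be removed as well.

**Result 2 (exact gates).** *Let $f\not\equiv0$ be a complex envelope supported in $[0,1]$ with $\|f\|_6<\infty$. Let $G$ be the gate generated on $0\le s\le1$ by the two-level Hamiltonian $\frac12f(s)|1\rangle\langle0|+\mathrm{h.c.}$ Fix $\tau>0$. There is a finite $T_0$ such that, for every $T\ge T_0$, a smooth drive supported in $[0,T+\tau]$ of the form*

$$V(t)=\frac{\mathrm{Re}\,[f(t/T)\,e^{-iE_1t}]}{T\,\langle1|\hat n|0\rangle}+O(T^{-2}) \tag{7}$$

*implements $G$ exactly, up to a global phase. The remainder is uniform in $t$, and on $[T,T+\tau]$ it is $O(T^{-N})$ for every $N$. The envelopes can be chosen so that one $T_0$ and one amplitude bound $C/T$ serve all single qubit gates.*

The first term of Eq. (7) is the usual resonant pulse. Exactness thus costs no duration or peak amplitude at leading order. The main pulse is adjusted in only three parameters, which play the roles of amplitude, phase and detuning.

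The smallest achievable coherent error therefore reaches zero at a finite pulse length. Some minimum length is necessary: since $\|W\|\le4q$, an exact $\pi$ pulse of the form $V=\dot\theta$ lasts at least $\hbar/(\sqrt2E_J)$.

We now turn to heating, which Chen *et al.* identified as a major part of their remaining leakage. As in Ref. [7], we use Lindblad operators $\sqrt{\Gamma_\uparrow}\,\hat a^\dagger$ and $\sqrt{\Gamma_\downarrow}\,\hat a$, with $\hat a=\sum_j\sqrt j\,|j-1\rangle\langle j|$. Let $L$ be the leakage probability averaged over qubit input states [22].

**Result 3 (heating bound).** *To first order in the rates, every pulse of duration $t_g$ without coherent leakage has $L\ge\Gamma_\uparrow t_g$. To the same order, the pulses of Result 2 have $L=\Gamma_\uparrow t_g+O(\Gamma_\uparrow+\Gamma_\downarrow)$, uniformly in $t_g$.*

The heating estimate of Ref. [3] is thus a bound for all such pulses, however strongly they dress the qubit. The $1\to2$ rate measured there, $2\Gamma_\uparrow=1/(2.2\ \mathrm{ms})$, gives $L\ge4.3\times10^{-6}$ per 18.75 ns Clifford.

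These results have practical limits. We have not computed $\epsilon_0$ or $T_0$, so we do not claim an exact gate at 7–10 ns, or a lower total error than in Refs. [7,9]. We expect the constants to worsen at large $E_J/E_C$, where elements such as $B_{20}$ are very small. Exactness also requires known device parameters and an unbounded, though rapidly decaying, drive spectrum.

In conclusion, the simultaneous suppression of leakage and phase errors found by Chen *et al.* can be strengthened to exact cancellation in the complete transmon Hamiltonian, with the same single drive line. The shortest exact gate time remains to be determined. Two-qubit gates are also open, because their denser spectrum is not covered by our construction.

---

# Supplementary Information

Below, $c$ and $C$ are positive constants that may change between lines. We fix a bump $\chi(t)\propto\exp[-(\frac14-t^2)^{-3}]$ on $|t|<\frac12$, with unit integral. It belongs to the Gevrey class of order $4/3$, so

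$$|\hat\chi(\omega)|\le Ce^{-c|\omega|^{3/4}}. \tag{S1}$$

For states we use $\|\psi\|_\sigma=\sum_j|\psi_j|e^{\sigma E_j^{2/3}}$, and for operators the induced norm. Since $|\omega|^{2/3}$ is subadditive, functions of time obey $\|fg\|_\sigma\le\|f\|_\sigma\|g\|_\sigma$.

## Spectrum and Matrix Elements of the Transmon

By periodicity and reflection we take $0<n_g<\frac12$. The offset charge splits the high levels, as the magnetic field does in Ref. [17].

**Lemma 1.** *For almost every $n_g$, and then almost every $q>0$:*

- *(a) $E_{j+1}-E_j\ge c(j+1)$ and $E_j\le Cj^2$.*
- *(b) The frequencies $E_j-E_l$ with $l\in\{0,1\}$ and $j>l$ are distinct.*
- *(c) $|B_{jl}|\ge c\,e^{-E_j^{3/5}}$ for $l\in\{0,1\}$ and $j>l$.*
- *(d) $\mathrm{dist}(E_j,E_1\mathbb Z)\ge c\,e^{-E_j^{3/5}}$ for $j\ge2$.*

*Proof.* Assume $\mathrm{dist}(pn_g,\mathbb Z)\ge c/p^2$ for all integers $p\neq0$, which holds for almost every $n_g$. It suffices to treat $q\in[0,Q]$ for each integer $Q$.

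*Gaps.* At $q=0$ the eigenvalues are $e_m=(m-n_g)^2$, in the order $m=0,1,-1,2,-2,\dots$. The gaps alternate between $(2m+1)(1-2n_g)$ and $4mn_g$, so they grow linearly. By the min-max principle, the Josephson term moves each eigenvalue by at most $2Q$.

For $q>0$ every eigenvalue is simple, because the Wronskian of two square-summable solutions of the charge-basis recursion is constant and tends to zero. Continuity in $q$ then bounds the finitely many low gaps from below. This proves (a), uniformly on $[0,Q]$.

*Analyticity.* Let $\gamma$ be the smallest gap on $[0,Q]$, and let $\mathcal D$ be the set of complex $q$ within $\gamma/8$ of that interval. For $q_0\in[0,Q]$, draw a circle of radius $\gamma/2$ around the $j$th eigenvalue. On it the resolvent has norm at most $2/\gamma$ at $q_0$, and hence at most $4/\gamma$ for $|q-q_0|<\gamma/8$. Contour integration extends the rank-one eigenprojection $P_j$ and the energy $E_j$ analytically to $\mathcal D$, with $\|P_j\|\le2$ and $|E_j|\le Cj^2$.

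*Distinct frequencies.* A failure of (b) means $E_j-E_{j'}-E_1=0$ for some $j>j'\ge1$. At $q=0$, with corresponding charges $m$ and $m'$, the left side is

$$(m^2-m'^2-1)-2n_g(m-m'-1).$$

Since $n_g$ is irrational, this vanishes only if $m-m'=m+m'=1$. That forces $j'=0$, which is excluded. Each of these analytic functions therefore has only countably many zeros, proving (b).

*Leading Taylor coefficient of the coupling.* The function

$$F_{jl}(q)=-\mathrm{tr}\,[P_j(R-R^\dagger)P_l(R-R^\dagger)]$$

is analytic and bounded by 16 on $\mathcal D$. For real $q>0$ it equals $|B_{jl}|^2/q^2$.

Let $a<b$ be the charges of the two levels at $q=0$, and let $u$ and $v$ be the corresponding eigenvectors. Put

$$d=b-a-1,\qquad x=2a+1-2n_g,\qquad y=a+b+1-2n_g.$$

Each order of perturbation theory changes the charge by at most one, and $e_m-e_a=(m-a)(m+a-2n_g)$. For $0\le r\le d$, the leading terms of the charge components are therefore

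$$u_{a+r}\simeq\frac{q^r}{r!\,(x)_r},\qquad v_{a+r+1}\simeq\frac{(-q)^{d-r}\,(y)_r}{(d-r)!\,(y)_d},$$

where $(x)_r$ is the rising factorial. The Chu–Vandermonde identity gives the coefficient of $q^d$ in $\langle v|R|u\rangle$:

$$\frac{(-1)^d}{d!\,(y)_d}\sum_{r=0}^d(-1)^r\binom dr\frac{(y)_r}{(x)_r}
=\frac{(-1)^d(x-y)_d}{d!\,(x)_d(y)_d}
=\frac{d+1}{(x)_d(y)_d}. \tag{S2}$$

The last step uses $x-y=-(d+1)$. Lower orders vanish, and $\langle v|R^\dagger|u\rangle=O(q^{d+2})$.

Both $d$ and the moduli of the factors in the denominator are at most $Cj$. The first nonzero Taylor coefficient of $F_{jl}$ thus has order $2d\le Cj$ and modulus at least $e^{-Cj\log(j+1)}$.

*Multiphoton detunings.* For (d) we consider $E_j-kE_1$ with $j\ge2$ and integers $0\le k\le Cj^2$. This range includes the nearest multiple of $E_1$. At $q=0$ the function equals

$$(m^2-k)-2n_g(m-k),\qquad m\notin\{0,1\}.$$

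If $k=m$, this is a nonzero integer. Otherwise its modulus is at least $cj^{-4}$ by the choice of $n_g$.

*Lower bounds at almost every $q$.* We now use a standard minimum-modulus argument [23]. Put $A_j=Cj\log(j+1)$. For each $j$ we have at most $Cj^2$ functions $F$ of the two types above. Each is bounded by $e^{A_j}$ on $\mathcal D$, and its first nonzero Taylor coefficient has order $p\le A_j$ and modulus at least $e^{-A_j}$.

Map the unit disk conformally onto $\mathcal D$ by $z\mapsto q(z)$, with $q(0)=0$. The preimage of $[0,Q]$ lies in a disk $|z|\le r_1<1$. Fix $r_2\in(r_1,1)$ and define

$$g(z)=e^{-A_j}z^{-p}F(q(z)).$$

Then $|g|\le1$ by the maximum principle, and $|g(0)|\ge e^{-CA_j}$. By Jensen's formula, $g$ has at most $CA_j$ zeros $z_i$ in $|z|<r_2$.

Divide $g$ by the Blaschke product of these zeros for the disk of radius $r_2$. The quotient has no zeros there and has modulus at most one. Harnack's inequality for minus the logarithm of its modulus gives

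$$|g(z)|\ge e^{-CA_j}\prod_i\frac{|z-z_i|}{2},\qquad |z|\le r_1.$$

Exclude the values of $q$ whose preimage is within $(j+1)^{-5}$ of any such zero. At index $j$ this removes measure at most $Cj^2A_j(j+1)^{-5}$, which is summable. By the Borel–Cantelli lemma, almost every $q>0$ is excluded for only finitely many $j$. At such a $q$, for all other $j$,

$$|F(q)|\ge e^{-Cj\log^2(j+1)}.$$

Outside a countable set of $q$, the finitely many remaining functions are nonzero. Since $E_j^{3/5}\ge cj^{6/5}$, (c) and (d) follow. ∎

## Energy Transfer by a Smooth Pulse

Let $U^{(1)}$ be the part of $U[\theta]$ linear in $\theta$. It is anti-Hermitian, with entries $U^{(1)}_{jl}=-iB_{jl}\hat\theta(E_j-E_l)$.

**Lemma 2.** *Let $1\le\sigma\le6$, and let $\theta$ be supported in an interval of length $T$, with $x=(T+1)\|\theta\|_\sigma\le K$. Then*

$$\|U-1\|_\sigma\le C_Kx,\qquad\|U-1-U^{(1)}\|_\sigma\le C_Kx^2. \tag{S3}$$

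*On a fixed interval, $U$ depends continuously on $\theta$ in these norms.*

*Proof.* The Dyson term of order $k$ in $W$ is $(iq)^k$ times a sum of $2^k$ operators

$$D=\int_{t_1>\dots>t_k}\prod_{i=1}^kw_i(t_i)R_i(t_i)\,dt_i.$$

Here $(w_i,R_i)$ is $(w,R)$ or $(\bar w,R^\dagger)$, and $R_i(t)=e^{iH_0t}R_ie^{-iH_0t}$ is unitary.

Delaying the pulse by $r$ multiplies $D_{jl}$ by $e^{i(E_j-E_l)r}$. For any $T'>0$, all delays $|r|\le T'/2$ keep the pulse inside one interval $I$ of length $T+T'$. We restrict the time integrals to $I$ and insert the Fourier representation of each $w_i(t-r)$. With $\Omega=\sum_i\omega_i$, this gives

$$e^{i(E_j-E_l)r}D_{jl}=\int\prod_i\frac{d\omega_i}{2\pi}\hat w_i(\omega_i)\;e^{i\Omega r}\,Y_{jl}(\omega_1,\dots,\omega_k).$$

The operator $Y$ is the ordered integral of $\prod_ie^{-i\omega_it_i}R_i(t_i)$ over $I$. It is independent of $r$, and $|Y_{jl}|\le(T+T')^k/k!$.

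Multiplying by $e^{-i(E_j-E_l)r}\chi(r/T')/T'$ and integrating over $r$, we obtain

$$|D_{jl}|\le\frac{(T+T')^k}{k!}\int\prod_i\frac{d\omega_i}{2\pi}|\hat w_i(\omega_i)|\;\big|\hat\chi\big(T'(\Omega-E_j+E_l)\big)\big|. \tag{S4}$$

Now take $T'=1$ and use

$$E_j^{2/3}\le E_l^{2/3}+\sum_i|\omega_i|^{2/3}+|\Omega-E_j+E_l|^{2/3}.$$

By Eq. (S1) and the level spacing, $\sum_j|\hat\chi(\nu-E_j)|e^{6|\nu-E_j|^{2/3}}$ is bounded uniformly in $\nu$. Summing Eq. (S4) over $j$ with weight $e^{\sigma E_j^{2/3}}$ therefore gives

$$\|D\|_\sigma\le C\,\frac{(T+1)^k}{k!}\prod_i\|w_i\|_\sigma.$$

The exponential series gives $\|w\|_\sigma\le C_K\|\theta\|_\sigma$ and $\|w-i\theta\|_\sigma\le C_K\|\theta\|_\sigma^2$. Summing over $k$ proves Eq. (S3). Continuity follows because the series consists of bounded multilinear maps and converges uniformly on bounded sets. ∎

## Addressing One Transition at a Time

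Let $\Lambda=\{\pm(E_j-E_l):l\in\{0,1\},\ j>l\}$. We construct tones that address one element of $\Lambda$ and vanish at all others, using the biorthogonal method of Ref. [24].

**Lemma 3.** *For every $\lambda\in\Lambda$ and every interval of length $\tau\le1$, there is a complex function $h_\lambda$ supported in that interval with $\hat h_\lambda(\mu)=\delta_{\lambda\mu}$ for all $\mu\in\Lambda$, and*

$$\|h_\lambda\|_\sigma\le e^{C\tau^{-6}}e^{\sigma|\lambda|^{2/3}},\qquad\sigma\le2. \tag{S5}$$

*Proof.* By Lemma 1(a), distinct large elements of $\Lambda$ differ by at least $E_1$. By Lemma 1(b), the finitely many others are also separated. Moreover, $\Lambda$ is a union of four sequences, and in each of them $k$ consecutive gaps span at least $ck^2$. Hence the number $N(y)$ of points $\mu\neq\lambda$ with $|\mu-\lambda|\le y$ is at most $C\sqrt y$, uniformly in $\lambda$.

It follows that $\Pi(\xi)=\prod_{\mu\ne\lambda}[1-\xi/(\mu-\lambda)]$ is entire, with

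$$\log|\Pi(\xi)|\le\int_0^\infty\frac{|\xi|\,N(y)}{y\,(y+|\xi|)}\,dy\le C\sqrt{|\xi|}.$$

Let $t_0$ be the center of the interval, and define

$$\hat h_\lambda(\lambda+\xi)=e^{i\xi t_0}\,\hat\chi(\tau\xi)\,\Pi(\xi).$$

This has the required values on $\Lambda$. The product $\hat\chi(\tau\xi)\Pi(\xi)$ has exponential type at most $\tau/2$ and is square integrable on the real line. The Paley–Wiener theorem then gives the required support. Finally,

$$e^{-\sigma|\lambda|^{2/3}}\|h_\lambda\|_\sigma\le C\int e^{C|\xi|^{2/3}-c|\tau\xi|^{3/4}}d\xi\le e^{C\tau^{-6}},$$

because $C|\xi|^{2/3}-\frac c2|\tau\xi|^{3/4}$ is positive only for $|\xi|\le C\tau^{-9}$. ∎

## Convergence of the Correction Sequence

Let $\Psi$ have two orthonormal columns, indexed by $l=0,1$. We measure its off-diagonal part by

$$\eta_\sigma(\Psi)=\sum_{l=0,1}\sum_{j\ne l}|\Psi_{jl}|\,e^{\sigma E_j^{2/3}}.$$

**Lemma 4.** *Let $1\le\sigma-\delta<\sigma\le2$ and $\tau\le1$. Put $A=\exp(C\tau^{-6}+\delta^{-9})$ with $C$ sufficiently large, and suppose $\eta=\eta_\sigma(\Psi)\le1/A$. Then any interval of length $\tau$ supports a real pulse with*

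$$\|\theta\|_{\sigma-\delta}\le A\eta,\qquad\eta_{\sigma-\delta}(U[\theta]\Psi)\le(A\eta)^2. \tag{S6}$$

*The diagonal entries of $\Psi$ change by at most $(A\eta)^2$, and $\theta$ depends continuously on $\Psi$.*

*Proof.* We have $\eta\le\frac12$, so $|\Psi_{ll}|\ge\frac12$. Set

$$\theta=\sum_{l=0,1}\sum_{j>l}\frac{\Psi_{jl}}{iB_{jl}\Psi_{ll}}\,h_{E_j-E_l}+\mathrm{c.c.} \tag{S7}$$

Since $\Lambda=-\Lambda$, the conjugate terms have zero spectrum at the positive elements of $\Lambda$. Thus Eq. (6) holds.

Combine Lemma 1(c) and Eq. (S5) with the bound $E^{3/5}-\delta E^{2/3}\le\delta^{-9}$. They give $\|\theta\|_{\sigma-\delta}\le A'\eta$, where $A'$ has the form of $A$ with a fixed constant. The same estimate gives continuity in $\Psi$, with the columns measured in $\|\cdot\|_\sigma$.

Split $\Psi=\Psi^{\rm d}+\Psi^{\rm o}$ into diagonal and off-diagonal parts. Then

$$U\Psi=\Psi^{\rm d}+\big[\Psi^{\rm o}+U^{(1)}\Psi^{\rm d}\big]+(U-1)\Psi^{\rm o}+(U-1-U^{(1)})\Psi^{\rm d}.$$

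By Lemma 2, the columns of the last two terms have $\|\cdot\|_{\sigma-\delta}$ norm at most $C(A'\eta)^2$.

In the bracket, all entries with $j>l$ cancel by Eq. (6), and the diagonal vanishes because $B_{ll}=0$. Only the $(0,1)$ entry remains. Anti-Hermiticity gives $U^{(1)}_{01}=\bar\Psi_{10}/\bar\Psi_{00}$. Using the orthogonality of the columns, that entry is

$$\frac{\bar\Psi_{00}\Psi_{01}+\bar\Psi_{10}\Psi_{11}}{\bar\Psi_{00}}=-\frac1{\bar\Psi_{00}}\sum_{j\ge2}\bar\Psi_{j0}\Psi_{j1},$$

whose modulus is at most $2\eta^2$. Enlarging the constant in $A$ absorbs the prefactors. ∎

*Proof of Result 1.* We may assume $\tau\le1$. Start from $\Psi_0=U[\theta]JG^{-1}$. Its off-diagonal entries are at most $\epsilon$ by Eq. (3), and at most $C_Ke^{-6E_j^{2/3}}$ by Lemma 2. The geometric mean of these bounds gives

$$y_0:=\eta_2(\Psi_0)\le C\sqrt\epsilon\sum_je^{-E_j^{2/3}}\le C\sqrt\epsilon.$$

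For rounds $k=0,1,\dots$ choose

$$\delta_k=\frac1{2(k+1)^2},\qquad\tau_k=\tau\delta_k,\qquad\sigma_0=2,\qquad\sigma_{k+1}=\sigma_k-\delta_k.$$

Since $\sum_k\delta_k<1$, consecutive windows of length $\tau_k$ fit in $[T,T+\tau]$, and every $\sigma_k$ exceeds 1. The constants of Lemma 4 obey $\log A_k\le C\tau^{-6}(k+1)^{18}$, so

$$S=\exp\sum_{k\ge0}2^{-k}\log A_k<\infty.$$

Define $y_{k+1}=(A_ky_k)^2$. Iterating this recursion gives

$$y_k\le(Sy_0)^{2^k},\qquad A_ky_k=\sqrt{y_{k+1}}\le(Sy_0)^{2^k}.$$

Choose $\epsilon_0$ so that $Sy_0\le\frac12$. By induction, Lemma 4 applies in every round. It yields pulses $\theta_k$ and states $\Psi_{k+1}=U[\theta_k]\Psi_k$ with

$$\eta_{\sigma_k}(\Psi_k)\le y_k,\qquad\|\theta_k\|_1\le(Sy_0)^{2^k}.$$

Thus $\theta_c=\sum_k\theta_k$ converges, with $\|\theta_c\|_1\le2Sy_0$. The propagators of the partial sums converge to $U[\theta_c]$, since $\|U[\theta]-U[\theta']\|\le2q\int|\theta-\theta'|\,dt$.

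The limit $U[\theta_c]\Psi_0$ has orthonormal columns and no off-diagonal entries. It therefore equals $JZ$ for a diagonal unitary $Z$. Summing the changes of the diagonal gives $\|Z-1\|\le\epsilon+2(Sy_0)^2$. ∎

Each round is continuous in $\Psi_0$, and the convergence is uniform. Hence $Z$ is continuous in $\Psi_0$, which we use next.

## Calibration of Exact Gates

We prove Result 2 in four steps.

*Three calibration parameters.* Let $G(s)$ solve $iG'=h(s)G$, with $h=\frac12f|1\rangle\langle0|+\mathrm{h.c.}$ and $G(0)=1$. A variation of the envelope changes $G=G(1)$ by

$$\delta G=-iG\int_0^1G(s)^\dagger\,\delta h(s)\,G(s)\,ds.$$

Suppose a traceless Hermitian matrix $M$ is orthogonal to all these integrals. Taking narrow bumps for $\delta f$ shows that $G(s)MG(s)^\dagger$ is diagonal for all $s$. Its eigenvalues are fixed, so it is constant and commutes with $h(s)$. Since $f\not\equiv0$, this forces $M=0$.

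The variations therefore span $\mathfrak{su}(2)$, and three of them suffice. The inverse function theorem gives a smooth family of envelopes $f_p$, for $p\in\mathbb R^3$ with $|p|\le p_0$, such that $f_0=f$ and $f_p$ generates

$$G_p=G\,e^{-ip\cdot\vec\sigma}.$$

Here $\vec\sigma$ denotes the Pauli matrices. We drive the transmon with

$$\theta_p(t)=\frac1T\,\mathrm{Re}\!\left[\frac{f_p(t/T)\,e^{-iE_1t}}{B_{10}}\right]. \tag{S8}$$

Rescaling the Fourier integral gives $\|\theta_p\|_6\le C/T$ for $T\ge1$, so one value of $K$ serves all $T$. The estimates below are uniform in $p$.

*Accuracy of the two-level evolution.* Put $\Phi(t)=JG_p(t/T)$, where $G_p(s)$ is the evolution generated by $f_p$. Let $W_I$ be $W$ in the interaction picture. Up to $O(T^{-2})$, the entries of $W_IJ$ are slow envelopes times oscillations at frequencies $E_j-E_l\pm E_1$.

By Lemma 1(a,b), the only zero frequencies are the resonant $(1,0)$ and $(0,1)$ terms, which together give $h/T$. All other frequencies are bounded away from zero. Hence

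$$W_I\Phi-i\dot\Phi=\frac1T\big[f_p(t/T)X_-(t)+\bar f_p(t/T)X_+(t)\big]G_p(t/T)+O(T^{-2}),$$

where $X_\pm$ collect the oscillating entries. They have bounded antiderivatives, because the columns of $B$ are square summable.

Insert this expression into the identity

$$U(t)^\dagger\Phi(t)-J=i\int_0^tU^\dagger\,(W_I\Phi-i\dot\Phi)\,dt'$$

and integrate by parts. The time derivatives of $U^\dagger$, $f_p(t/T)$ and $G_p(t/T)$ are all $O(1/T)$. Therefore

$$\|U(t)J-JG_p(t/T)\|\le C/T,\qquad0\le t\le T. \tag{S9}$$

*Leakage of the main pulse.* The weight $\rho(\omega)=[T\,\mathrm{dist}(\omega,E_1\mathbb Z)]^{2/3}$ is even, subadditive and at most $|T\omega|^{2/3}$. With $e^{\rho(\omega)}$ in place of the weight in Eq. (4), $\theta_p$ has norm $O(1/T)$, and hence so does $w$.

Apply Eq. (S4) with $T'=T$ and sum the Dyson series. For $j\ge2$ and $l\le1$ this gives

$$|U_{jl}|\le Ce^{-\rho(E_j-E_l)}=Ce^{-\rho(E_j)}\le C_NT^{-N}e^{NE_j^{3/5}}$$

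for every $N$, where the last step uses Lemma 1(d). Lemma 2 also gives $|U_{jl}|\le Ce^{-6E_j^{2/3}}$. Multiplying the two bounds and summing over $j$ shows that the leakage probability is $O(T^{-N})$ for every $N$.

Let $\tilde G_p$ be the unitary factor in the polar decomposition of $J^\dagger U[\theta_p]J$. For large $T$ it is continuous in $p$, and

$$\|U[\theta_p]J-J\tilde G_p\|=O(T^{-N})\ \text{ for every }N,\qquad\|\tilde G_p-G_p\|\le C/T.$$

*Exact calibration.* For large $T$, Result 1 applies with target $\tilde G_p$. A correction of size $O(T^{-N})$ gives the leakage-free gate $Z_p\tilde G_p$. This gate is continuous in $p$ and lies within $C/T$ of $G_p$. Up to a global phase it can therefore be written as

$$G\,e^{-i[p+\beta(p)]\cdot\vec\sigma},\qquad|\beta(p)|\le C/T,$$

with $\beta$ continuous. Once $C/T\le p_0$, Brouwer's theorem gives a point with $p=-\beta(p)$. There the gate is exactly $G$ up to a global phase. Since $|p|\le C/T$ and $B_{10}=-iE_1\langle1|\hat n|0\rangle$, differentiating Eq. (S8) gives Eq. (7).

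For uniformity over gates, suppose $C/T\le p_0/2$. The same argument solves $p+\beta(p)=p'$ for every $|p'|\le p_0/2$, so it covers a fixed neighborhood of $G$. Every gate in $SU(2)$ is generated by a nonzero envelope made of rescaled bumps $\chi$, by Euler's decomposition into $x$, $y$ and $x$ rotations. Finitely many of the resulting neighborhoods cover $SU(2)$. This gives a common $T_0$ and a common amplitude bound. ∎

## Leakage from Heating

We finally prove Result 3. Let $P=JJ^\dagger$, let $P(t)$ be its evolution under Eq. (1), and put $P^\perp(t)=1-P(t)$. Absence of coherent leakage means $P(t_g)=P$.

Start from the averaged input $P/2$ and expand the master equation to first order in the rates. The anticommutator terms drop out because $P^\perp(t)P(t)=0$. In terms of the Frobenius norm,

$$L=\frac12\int_0^{t_g}\Big[\Gamma_\uparrow\|P^\perp(t)\hat a^\dagger P(t)\|_F^2+\Gamma_\downarrow\|P^\perp(t)\hat aP(t)\|_F^2\Big]dt.$$

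The operators $P(t)\hat aP(t)$ and $P(t)\hat a^\dagger P(t)$ are adjoints and have equal Frobenius norms. Hence

$$\|P^\perp(t)\hat a^\dagger P(t)\|_F^2-\|P^\perp(t)\hat aP(t)\|_F^2=\mathrm{tr}\big(P(t)[\hat a,\hat a^\dagger]\big)=2.$$

It follows that

$$L=\Gamma_\uparrow t_g+\frac{\Gamma_\uparrow+\Gamma_\downarrow}{2}\int_0^{t_g}\|P^\perp(t)\hat aP(t)\|_F^2\,dt\ \ge\ \Gamma_\uparrow t_g. \tag{S10}$$

Now take a pulse from Result 2, with $t_g=T+\tau$. Equation (S9) gives $\|P(t)-P\|\le C/T$ throughout the gate, since the frame change and the correction each move qubit states by at most $C/T$. The energy of an evolved qubit state $\psi$ stays bounded, because $|d\langle H_0\rangle/dt|\le2q|V|$ and $\int|V|\,dt\le C$. Since $j^2\le CE_j$, this also bounds $\|\hat a^\dagger\hat a\psi\|$.

Write $\psi=P\psi+\zeta$, so that $\|\zeta\|\le C/T$. The vector $\hat aP\psi$ lies in the qubit subspace, and therefore

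$$\|P^\perp(t)\hat aP\psi\|\le C/T,\qquad\|\hat a\zeta\|^2\le\|\zeta\|\,\|\hat a^\dagger\hat a\zeta\|\le C/T.$$

The integrand in Eq. (S10) is thus $O(1/T)$, and its integral is bounded uniformly in $T$. ∎
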